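\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H^k_{\mathbf d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}

\title{Infinitesimal multiplier rigidity and thermodynamic Hermitian metrics for complex H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the complex multiplier covariance form of Bianchi and He is positive definite at every hyperbolic parameter in the full space of compositions of complex H\'enon maps. Their path distance therefore comes from a real-analytic Hermitian metric, and the multi-Jacobian need not be fixed.

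The proof rests on an infinitesimal rigidity theorem which does not assume hyperbolicity: at every parameter, the differentials of the unstable multipliers span the cotangent space. This also removes the multi-Jacobian hypothesis from the multiplier rigidity theorem of Cantat and Dujardin.
\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic formalism attaches a positive semi-definite form to a family of hyperbolic dynamical systems. On Teichm\"uller space it recovers the Weil--Petersson metric. Analogous metrics were obtained by McMullen \cite{McM08} for Blaschke products, by Bridgeman--Canary--Labourie--Sambarino \cite{BCLS15} for Anosov representations, and by He--Nie \cite{HN23} for hyperbolic components of rational maps. Non-degeneracy of such a form is an infinitesimal rigidity statement: every non-zero tangent vector must change the periodic data to first order.

Bianchi and He \cite{BH26} carried this construction to two complex dimensions. Let $\HH$ be the space of compositions of $k$ normalized H\'enon maps of multidegree $\mathbf d$. From the complex derivative along the unstable bundle, they define the \emph{complex multiplier covariance form} $\langle\cdot,\cdot\rangle_{\rm cmc}$ on hyperbolic components. Their main theorem says that its path pseudo-distance $d_{\rm cmc}$ separates points, provided that $k=1$ or that the multi-Jacobian is fixed. The proof uses the finiteness theorem of Cantat--Dujardin \cite{CD26}, which has the same restriction, and it does not exclude null vectors. We show that there are none, in any direction of $\HH$.

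\begin{thm}\label{t:metric}
Let $\Omega$ be a hyperbolic component of $\HH$, for any $k$ and $\mathbf d$. The form $\langle\cdot,\cdot\rangle_{\rm cmc}$ is positive definite at every point of $\Omega$. Hence it is a real-analytic Hermitian metric, and $d_{\rm cmc}$ is a distance which is locally bi-Lipschitz to the Euclidean one. The same holds if the augmented covariance in its definition is replaced by the ordinary asymptotic covariance.
\end{thm}

Restricting to a slice of fixed multi-Jacobian gives back \cite[Theorem 1.1]{BH26}. We deduce Theorem \ref{t:metric} from a statement about all parameters, hyperbolic or not. If $p$ is a saddle point of period $n$, its unstable multiplier $\mu^u(p)$ is the expanding eigenvalue of $Df^n(p)$. It is a holomorphic function of the parameter near $f$.

\begin{thm}\label{t:rigid}
Let $f\in\HH$, $v\in T^{1,0}_f\HH$ and $c\in\C$. Suppose that
\begin{equation}\label{e:hyp}
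\partial_v\log\mu^u(p)=nc\qquad\text{for every $n$ and every saddle point $p$ of period $n$.}
\end{equation}
Then $v=0$. In particular, near every $f\in\HH$, suitable unstable multipliers form a system of local holomorphic coordinates.
\end{thm}

The multipliers cannot be replaced by their moduli. At a real horseshoe they are real for all nearby real parameters, so their moduli are stationary in the purely imaginary directions.

Theorem \ref{t:rigid} has two further consequences. The first provides a K\"ahler metric with a global potential.

\begin{cor}\label{c:kahler}
The asymptotic variance of $\log\|Df|_{E^u}\|$ with respect to the measure of maximal entropy is a strictly plurisubharmonic function of $f\in\Omega$. The K\"ahler metric it defines has non-positive holomorphic bisectional curvature.
\end{cor}

The second is the analogue of McMullen's theorem \cite{McM87} for all polynomial automorphisms of $\C^2$ of positive entropy. The \emph{unstable multiplier spectrum} of $f$ lists, for each $n$, the multiset of expanding eigenvalues of $Df^n$ at the saddle fixed points of $f^n$. The \emph{trace spectrum} lists the traces of $Df^n$ at all fixed points of $f^n$, with multiplicity.

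\begin{cor}\label{c:finite}
A polynomial automorphism of $\C^2$ of positive entropy is determined, up to finitely many conjugacy classes, by its unstable multiplier spectrum. The same holds for the trace spectrum. Moreover, an irreducible algebraic subvariety of $\HH$ on which the number of saddle points of each period is constant is a point.
\end{cor}

Cantat and Dujardin \cite[Theorems A, B, D]{CD26} prove these statements when $k=1$ or the multi-Jacobian is fixed. In those cases they obtain the last one under a weaker stability assumption, which we do not consider. They point out that their method, based on the growth of Lyapunov exponents, breaks down when the multi-Jacobian varies. Our proofs do not use their results.

\subsection{Strategy of the proof}
Fix a saddle point $p$ and identify $W^u(p)$ with $\C$. We compare the multipliers of cycles which follow one or two homoclinic orbits. Under \eqref{e:hyp}, this shows that the transverse homoclinic points do not move in $\C$ to first order, after a rescaling. The comparison needs a certain nonlinearity coefficient to be non-zero. If that coefficient always vanished, we would obtain an invariant holomorphic connection along $W^u(p)$, bounded on each transverse homoclinic orbit.

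One global argument excludes both such a connection and a non-zero deformation with stationary homoclinic points. Pesin theory turns boundedness on homoclinic orbits into subexponential growth at almost every point for harmonic measure. The maximum principle then forces certain derivatives of the Green function to vanish on the escaping set, and Liouville's theorem concludes.

\subsection{Related ideas}
Multipliers of cycles shadowing a homoclinic orbit were used in one variable by Eremenko--van Strien \cite{EvS11} and Ji--Xie \cite{JX23}, and for H\'enon maps by Cantat--Dujardin \cite{CD24}. Similar expansions appear in smooth rigidity, for instance in \cite{DKL23,GL26}. The role of nonlinearity goes back to Sullivan's rigidity theorem for conformal repellers \cite{Sul86}. Lemma \ref{l:slope} below is close in spirit to the non-existence of invariant foliations proved in \cite{CD24}. Lemma \ref{l:approx} is a closing argument in the manner of Katok, based on the laminar theory of Bedford--Lyubich--Smillie \cite{BLS93a}.

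\subsection{Organization of the paper}
Section \ref{s:prelim} contains the background and the input from Pesin theory. Section \ref{s:global} proves the global vanishing statements. Section \ref{s:local} studies homoclinic orbits and establishes the nonlinearity. Theorem \ref{t:rigid} is proved in Section \ref{s:rigid}, and Theorem \ref{t:metric} and the corollaries in Section \ref{s:final}.

\section{H\'enon maps, the covariance form, and unstable manifolds}\label{s:prelim}

This section fixes the notation and shows that typical points of an unstable manifold are well approximated by homoclinic points.

\subsection{Parameter spaces}
An element of $\HH$ is a map $f=h_k\circ\dots\circ h_1$, where $h_j(x,y)=(a_jy+p_j(x),x)$, $a_j\in\C^*$, and $p_j$ is monic and centered of degree $d_j\ge2$. The multi-Jacobian is the tuple $(a_j)$. Every polynomial automorphism of positive entropy is conjugate to such a map \cite{FM89}. We set $d=d_1\cdots d_k$ and $b=\Jac f$, and read the indices of $a_j,p_j,d_j$ modulo $k$. Define polynomials $x_j$ on $\C^2$, for $j\in\mathbb Z$, by
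\begin{equation}\label{e:rec}
x_{-1}=y,\qquad x_0=x,\qquad x_j=p_j(x_{j-1})+a_jx_{j-2}.
\end{equation}
Then $f^n=(x_{nk},x_{nk-1})$. A tangent vector $v$ is represented by a holomorphic family $f_t$ with $f_0=f$, and a dot denotes the derivative at $t=0$. Thus $v=(\dot a_j,\dot p_j)$, with $\deg\dot p_j\le d_j-2$.

\begin{rmk}\label{r:sym}
The map $f\mapsto f^n$ embeds $\HH$ in a space of the same kind. We can also pass to $f^{-1}$. Read \eqref{e:rec} backwards and put $x_j=c_j\tilde x_j$, where $(c_j)$ is a $k$-periodic non-zero solution of $c_{j-1}^{d_j}=-a_jc_{j-2}$. This puts $f^{-1}$ in normal form, locally holomorphically in $f$. Doing so twice rescales the $x_j$ by roots of unity. The resulting map between parameter spaces is therefore a local biholomorphism.
\end{rmk}

\subsection{The covariance form}\label{ss:form}
A hyperbolic component $\Omega$ is a component of the set of $f\in\HH$ which are uniformly hyperbolic on the closure $J^*_f$ of their saddle points. We recall the construction of \cite[Sections 2--3]{BH26}. Locally in $\Omega$, the sets $J_f^*$ are coded by one mixing subshift of finite type. On it, the derivative along $E^u$ has a H\"older logarithm $\zeta_f$ which depends holomorphically on $f$. For the equilibrium state $\nu$ of a H\"older potential, and H\"older functions $\phi_1,\phi_2$ with Birkhoff sums $S_n\phi_i$, set
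\[
\Cov_\nu(\phi_1,\phi_2)=\lim_{n\to\infty}\frac1n\int\Big(S_n\phi_1-n\!\int\!\phi_1\,d\nu\Big)\overline{\Big(S_n\phi_2-n\!\int\!\phi_2\,d\nu\Big)}\,d\nu .
\]
We have $\Cov_\nu(\phi,\phi)=0$ exactly when $\phi$ is cohomologous to a constant \cite{PP90}. Let $\nu_f$ be the equilibrium state of $-\delta\operatorname{Re}\zeta_f$, where $\delta$ makes the pressure zero. Then
\begin{equation}\label{e:cmc}
\langle v,v\rangle_{\rm cmc}=\Cov_{\nu_f}(\partial_v\zeta,\partial_v\zeta)+\Big|\int\partial_v\zeta\,d\nu_f\Big|^2 .
\end{equation}
The second term is the augmentation. Both terms are real-analytic on the tangent bundle, by the proof of \cite[Proposition 4.1]{BH26}. Neither that proof nor the construction uses any restriction on the multi-Jacobian.

\subsection{The Green function on an unstable manifold}
From here to the end of Section \ref{s:local}, $f\in\HH$ is any map with a saddle fixed point $p$. Its eigenvalues are $\lambda,\sigma$, with $|\sigma|<1<|\lambda|$ and $\lambda\sigma=b$. Let $\psi\colon\C\to W^u(p)$ be a parametrization with $f\circ\psi(z)=\psi(\lambda z)$. Let $Z\subset\C^*$ be the set of $z$ such that $W^u(p)$ meets $W^s(p)$ transversally at $\psi(z)$.

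Let $G^\pm=\lim d^{-n}\log^+\|f^{\pm n}\|$ and $T^\pm=dd^cG^\pm$. We write
\[
g=G^+\circ\psi,\qquad \nu^+=dd^cg,\qquad X_j=x_j\circ\psi,\qquad\br X=\max(1,|X|).
\]
Backward orbits in $W^u(p)$ are bounded, so $|X_{j-1}|\le\max(R,|X_j|)$ for a large constant $R$. By \eqref{e:rec} we get, uniformly on $\C$,
\begin{equation}\label{e:size}
\br{X_j}\asymp\br{X_{j-1}}^{d_j},\qquad\log\br{X_{nk}}=d^ng+O(1).
\end{equation}
The function $g\geq0$ is continuous, subharmonic and non-constant, and $g(\lambda z)=d\,g(z)$. It has finite order, so $\{g>0\}$ has finitely many components by the Denjoy--Carleman--Ahlfors theorem \cite[Chapter 8]{Hay89}. The measure $\nu^+$ is non-zero and is carried by $\{g=0\}$, on which $\psi$ is bounded.

\subsection{Approximation by homoclinic points}
We use the following facts from \cite{BS92} and \cite[Sections 4, 6, 8]{BLS93a}.
\begin{enumerate}
\item[(F1)] The measure of maximal entropy $\mathfrak m=T^+\wedge T^-$ is ergodic. Its exponents satisfy $\chi^s<0<\chi^u$ and $\chi^s+\chi^u=\log|b|$.
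\item[(F2)] For a test function $\varphi\geq0$ on $\C$, the currents $R_n=d^{-n}(f^n\circ\psi)_*\varphi$ converge to $(\int\varphi\,d\nu^+)\,T^-$. The currents $dR_n$ and $dd^cR_n$ tend to $0$ locally in mass.
\item[(F3)] In some bidisk there is a current $S=\int[\Delta_a]\,da\le T^+$ with $S\wedge T^-\ne0$. Here $(\Delta_a)$ is a compact family of disjoint graphs contained in Pesin stable manifolds, and $da$ is a positive measure.
\item[(F4)] Suppose that a smooth curve has an isolated tangency with a disk $\Delta$. Then, near that point, it is transverse to every disk close to $\Delta$ and disjoint from it.
\end{enumerate}

\begin{lem}\label{l:typical}
Let $E$ be an invariant set with $\mathfrak m(E)=1$. For $\nu^+$-almost every $z$, there is $x\in E$ such that $W^u(p)$ meets $W^s(x)$ transversally at $\psi(z)$.
\end{lem}

\begin{proof}
A positive closed current dominated by $T^+$ has continuous potentials, so $da$ has no atoms. By (F4), only countably many $\Delta_a$ are tangent to $W^u(p)$. Discard these, and also the disks which miss $E$. Since $S\wedge T^-\le\mathfrak m$, this does not change $S\wedge T^-$.

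Let $u$ be a potential of $S$. Take a cutoff function $0\le h\le1$ in the bidisk with $c_0=\int h\,S\wedge T^->0$. By (F2),
\[
\int h\,S\wedge R_n=\int u\,dd^c(hR_n)\longrightarrow c_0\int\varphi\,d\nu^+ .
\]
The measure $d^{-n}(f^n\circ\psi)^*S$ is at most $\nu^+$, and it is carried by the set $E'$ of points satisfying the conclusion. Thus $\int_{E'}\varphi\,d\nu^+\ge c_0\int\varphi\,d\nu^+$ for every $\varphi\ge0$. Hence $E'$ has full measure.
\end{proof}

Set $\ell_n(z)=\|(f^n\circ\psi)'(z)\|$.

\begin{lem}\label{l:approx}
There is $\chi>0$ with the following property. For $\nu^+$-almost every $z$, every $\varepsilon>0$ and all large $N$, there is $z'\in Z$ with $|z-z'|\le e^{-\chi N}$ and
\[
\ell_{n+m}(z')\ge e^{-\varepsilon N}e^{\chi m}\max(1,|b|)^m\,\ell_n(z')\qquad\text{for all }n,m\ge0 .
\]
\end{lem}

\begin{proof}
Let $2\chi=\min(\chi^u,\log|\lambda|)-\log^+|b|$, which is positive. By ergodicity and Lemma \ref{l:typical} for $f^{-1}$, the manifold $W^u(x)$ crosses $W^s(p)$ transversally for $\mathfrak m$-almost every $x$.

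Fix a small $\varepsilon$ and a system of $\varepsilon$-tempered Lyapunov charts \cite{KM95}. Iterating the crossing points backwards, we find a compact disk $\Delta\subset W^s(p)$ and a set $\mathcal K$ of positive measure with two properties. First, the charts have bounded distortion on $\mathcal K$. Second, for $x\in\mathcal K$, the disks $W^u_{\rm loc}(x)$ and $\Delta$ cross at an angle bounded below, at a definite distance from their boundaries. Apply Lemma \ref{l:typical} to the set $E$ of regular points which visit $\mathcal K$ with frequency $\mathfrak m(\mathcal K)$, and let $z$ and $x$ be as in that lemma.

For large $n$, the graph transform gives nested disks $D_n\ni z$ such that $f^n\psi(D_n)$ is a full unstable graph in the chart at $f^n(x)$. Its distance to $W^u_{\rm loc}(f^n(x))$ in the chart tends to $0$. The estimates in the charts give
\[
\log\ell_m(z')=m\chi^u+O(\varepsilon n)\qquad(z'\in D_n,\ 0\le m\le n).
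\]
In particular, $D_n$ has diameter at most $e^{-n\chi^u+O(\varepsilon n)}$.

For large $N$, choose $n\in[N,2N]$ with $f^n(x)\in\mathcal K$. Then $f^n\psi(D_n)$ crosses $\Delta$ at a point $f^n\psi(z')$, with angle bounded below. Therefore $z'\in Z$, and $\ell_{n+m}(z')\asymp|\lambda|^m\ell_n(z')$ uniformly for $m\ge0$. This proves the estimate with $O(\varepsilon)$ in place of $\varepsilon$. It remains to let $\varepsilon$ tend to $0$ along a sequence.
\end{proof}

\section{Vector fields and connections along an unstable manifold}\label{s:global}

In this section we prove two vanishing results for holomorphic objects along $W^u(p)$ which are bounded on each transverse homoclinic orbit.

\subsection{Growth at typical points}
A \emph{connection along $\psi$} is an entire map $\Gamma$ from $\C$ to the symmetric bilinear maps $\C^2\times\C^2\to\C^2$. A parametrized curve $\gamma$ through $\psi(z)$ is \emph{geodesic} there if $\gamma''=\Gamma(z)(\gamma',\gamma')$ at that point. This equation prescribes how $\Gamma$ changes with the coordinates. Starting from an entire map $Y_0\colon\C\to\C^2$, or from a connection $\Gamma_0$, consider the recursions
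\begin{align}
Y_{n+1}(z)&=Df\,Y_n(z)+\dot f,\label{e:Y}\\
\Gamma_{n+1}(z)(Df\,\xi,Df\,\xi)&=Df\,\Gamma_n(z)(\xi,\xi)+D^2f(\xi,\xi),\label{e:G}
\end{align}
where $\dot f$, $Df$ and $D^2f$ are evaluated at $f^n\psi(z)$. The connection $\Gamma_0$ is \emph{invariant} if $\Gamma_n(z)=\Gamma_0(\lambda^nz)$ for all $n$.

\begin{lem}\label{l:growth}
If $(Y_n(z))_n$ is bounded for each $z\in Z$, then $\limsup\frac1n\log\|Y_n(z)\|\le0$ for $\nu^+$-almost every $z$. The same holds for $(\Gamma_n)$.
\end{lem}

\begin{proof}
Take $z,z'$ as in Lemma \ref{l:approx} and put $M=e^{\varepsilon N}$. Along the orbit of $\psi(z')$, use unitary frames whose first vector is tangent to $W^u(p)$. Then $Df$ is triangular, with bounded entries and bounded inverse. Its diagonal entries $u_n,\tilde u_n$ satisfy $|u_n|=\ell_{n+1}(z')/\ell_n(z')$ and $|u_n\tilde u_n|=|b|$. A product of $m$ consecutive terms $|u_n|^{-1}$, or $|\tilde u_n|$, is at most $Me^{-\chi m}$.

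Both recursions are triangular in these frames, with bounded coefficients. The diagonal entries are $u,\tilde u$ for \eqref{e:Y}. For \eqref{e:G} they are among $u^{-1}$, $\tilde uu^{-2}$, $\tilde u^{-1}$ and $u\tilde u^{-2}$. Let $\delta_n$ be any one of these. A bounded solution of $c_{n+1}=\delta_nc_n+e_n$ satisfies
\[
\sup|c_n|\le CM^3\big(|c_0|+\sup|e_n|\big),
\]
as one sees by summing from $0$ in the contracting case and from $+\infty$ in the expanding case. Induction on the coordinates gives $\sup_n\|Y_n(z')\|\le CM^{18}$, and likewise for $\Gamma_n$.

The orbits of $\psi(z)$ and $\psi(z')$ stay in a fixed compact set, so $\|Y_n(z)-Y_n(z')\|\le C^n|z-z'|$. Take $N=C_1n$ with $e^{\chi C_1}>C$. Then $\|Y_n(z)\|\le Ce^{18\varepsilon C_1n}+1$ for large $n$, where $C_1$ does not depend on $\varepsilon$. The argument for $\Gamma_n$ is identical.
\end{proof}

\begin{lem}\label{l:vanish}
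Let $F_n$ be entire functions and let $m\ge1$. Suppose that
\begin{enumerate}
\item $|F_n|\le C^n\br{X_{nk}}^m$ on each compact set, for some $C$ depending on the set;
\item $\limsup\frac1n\log|F_n|\le0$ at $\nu^+$-almost every point;
\item $F_n/(d^nX_{nk})^m$ converges pointwise on $\{g>0\}$ to a finite limit $u$.
\end{enumerate}
Then $u\equiv0$.
\end{lem}

\begin{proof}
Fix $z_0$ with $g(z_0)>0$. Let $O_R$ be the component of $\{g>0\}\cap\{|z|<R\}$ containing $z_0$. Let $\omega_R$ be its harmonic measure at $z_0$, and let $G_R$ be its Green function with pole $z_0$, extended by zero. By the maximum principle, $G_R\le Cg$ outside a small disk about $z_0$. In the rest of $\{|z|<R\}$, the function $Cg-G_R$ is continuous and non-negative, vanishes on $\{g=0\}$, and is harmonic elsewhere. It is therefore subharmonic, which gives $\omega_R\le C\nu^+$ on $\{|z|<R\}$. On $\{g=0\}$ we thus have $\omega_R\le\omega_{2R}\ll\nu^+$. Since $\{g=0\}$ is not polar, we can fix $R$ with $\omega_R(\{g=0\})>0$.

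The functions $w_n=\frac1n(\log|F_n|-md^ng)$ are subharmonic on $O_R$. They are upper semicontinuous and uniformly bounded above on its closure, by (1) and \eqref{e:size}. By (3), $\limsup w_n\le m\log d$ on $\{g>0\}$, with equality where $u\ne0$. Fatou's lemma and (2) give
\[
\limsup w_n(z_0)\le\int\limsup w_n\,d\omega_R\le m\log d\cdot\omega_R(\{g>0\})<m\log d .
\]
Hence $u(z_0)=0$.
\end{proof}

\subsection{Vector fields}
Write $Y_0=(y_0,y_{-1})$ and define
\begin{equation}\label{e:lin}
y_j=p_j'(X_{j-1})y_{j-1}+a_jy_{j-2}+\dot p_j(X_{j-1})+\dot a_jX_{j-2}\qquad(j\ge1).
\end{equation}
Then $Y_n=(y_{nk},y_{nk-1})$ solves \eqref{e:Y}.

\begin{prop}\label{p:field}
Suppose that $Y_1(z)=\kappa Y_0(\lambda z)$ for some $\kappa\in\C^*$, and that one of the following holds:
\begin{enumerate}
\item[(a)] the sequence $(Y_n(z))_n$ is bounded for each $z\in Z$;
\item[(b)] $y_{nk}/(d^nX_{nk})\to0$ on $\{g>0\}$.
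\end{enumerate}
Then $Y_0\equiv0$ and $v=0$.
\end{prop}

\begin{proof}
Put $E_j=1+|y_j|/\br{X_j}+|y_{j-1}|/\br{X_{j-1}}$. By \eqref{e:size} and \eqref{e:lin}, we have $E_j\le CE_{j-1}$ on $\C$. Hence $E_0(\lambda z)\le C'E_0(z)$, and each $E_j$ has polynomial growth in $z$.

Recall that $p_j$ is monic and centered, that $\deg\dot p_j\le d_j-2$, and that $\br{X_{j-2}}\le C\br{X_{j-1}}^{1/2}$. Where $|X_{j-1}|$ is large, \eqref{e:rec} and \eqref{e:lin} therefore give
\[
\Big|\frac{y_j}{X_j}-d_j\frac{y_{j-1}}{X_{j-1}}\Big|\le C|X_{j-1}|^{-3/2}E_{j-1}.
\]
The $|X_j|$ grow doubly exponentially on $\{g>0\}$, so $u=\lim y_j/(d_1\cdots d_jX_j)$ exists there. Summing the inequalities gives, for $R$ large,
\begin{equation}\label{e:tail}
\Big|\frac{y_j}{X_j}-d_1\cdots d_j\,u\Big|\le C|X_j|^{-3/2}E_j\qquad\text{where }|X_j|\ge R .
\end{equation}
In case (b), $u\equiv0$ by assumption. In case (a), $u\equiv0$ by Lemmas \ref{l:growth} and \ref{l:vanish}, applied with $F_n=y_{nk}$ and $m=1$.

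Now \eqref{e:tail} gives $|y_j|\le C\br{X_j}^{-1/2}E_j$ on all of $\C$, for $j\ge0$. So $y_j$ is a polynomial. It tends to $0$ along $\lambda^nz_0$ if $g(z_0)>0$, hence $y_j\equiv0$. Thus $Y_1\equiv0$, and so $Y_0\equiv0$. Equation \eqref{e:lin} becomes $\dot p_j(X_{j-1})+\dot a_jX_{j-2}\equiv0$. Along $\lambda^nz_0$ we have $X_{j-2}\to\infty$ and $X_{j-2}=o(X_{j-1})$. It follows that $\dot p_j=0$ and $\dot a_j=0$.
\end{proof}

\subsection{Connections}

\begin{prop}\label{p:conn}
Suppose that $|b|\le1$. There is no invariant connection $\Gamma$ along $\psi$ such that $\psi''=\Gamma(\psi',\psi')$ and $(\Gamma(\lambda^nz))_{n\ge0}$ is bounded for each $z\in Z$.
\end{prop}

\begin{proof}
Suppose that $\Gamma$ exists. At $\psi(z)$, consider the Hessians $H_j=D^2x_j+dx_j\circ\Gamma(z)$. They satisfy
\[
H_j=p_j'(X_{j-1})H_{j-1}+a_jH_{j-2}+p_j''(X_{j-1})\,dx_{j-1}^2 .
\]
By \eqref{e:size}, both $\|dx_j\|$ and $\|H_j\|$ are at most $C^j\br{X_j}$, locally uniformly in $z$. For a linear form $l=(l_1,l_2)$, let $l^\perp$ be the vector $(l_2,-l_1)$. Invariance means that $H_{nk}(z)$ is the pull-back of $H_0(\lambda^nz)$ by $Df^n$. Hence
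\begin{align*}
F_n&:=H_{nk}(dx_{nk}^\perp,dx_{nk}^\perp)=b^{2n}H_0(\lambda^nz)(dx^\perp,dx^\perp),\\
\tilde F_n&:=\det H_{nk}=b^{2n}\det H_0(\lambda^nz).
\end{align*}
Since $|b|\le1$, Lemma \ref{l:growth} shows that both sequences satisfy condition (2) of Lemma \ref{l:vanish}.

On $\{G^+>0\}$, the forms $d^{-n}dx_{nk}/x_{nk}$ converge to the holomorphic form $\vartheta=2\partial G^+$. By \eqref{e:rec}, the convergence is locally uniform and faster than any exponential, and so is that of the derivatives. Put $H=D\vartheta+\vartheta\circ\Gamma$ on $\{g>0\}$. Up to errors smaller than any exponential,
\[
dx_{nk}/X_{nk}=d^n\vartheta,\qquad H_{nk}/X_{nk}=d^nH+d^{2n}\vartheta^2 .
\]
Lemma \ref{l:vanish} for $F_n$, with $m=3$, gives $H(\vartheta^\perp,\vartheta^\perp)=0$. Consequently $\det(d^nH+d^{2n}\vartheta^2)=d^{2n}\det H$. The same lemma for $\tilde F_n$, with $m=2$, now gives $\det H=0$. Since $H$ is symmetric, it is a multiple of $\vartheta^2$ wherever $\vartheta\neq0$.

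Let $Y$ be the entire solution of $Y'=\Gamma(\psi',Y)$ whose value at $0$ is a non-zero stable eigenvector. By invariance, $z\mapsto Df\,Y(z/\lambda)$ solves the same equation. Thus $Df\,Y(z)=\sigma Y(\lambda z)$. We have $(\vartheta(Y))'=H(\psi',Y)$ and $(\vartheta(\psi'))'=H(\psi',\psi')$. Also, $\vartheta(\psi')=2\partial_zg$ does not vanish identically on any component of $\{g>0\}$. So $\vartheta(Y)/\vartheta(\psi')$ is constant on each component.

This quotient takes finitely many values, and it is multiplied by $\lambda/\sigma$ under $z\mapsto\lambda z$. It must therefore vanish. This is condition (b) of Proposition \ref{p:field} for $Y_0=Y$ and $v=0$. We get $Y\equiv0$, a contradiction.
\end{proof}

\section{Homoclinic excursions and nonlinearity}\label{s:local}

We now work near $p$, and $(x,y)$ denotes local coordinates. We shall often \emph{compare coefficients}, by the following elementary fact. Suppose that a finite sum $\sum_\xi P_\xi(n)\xi^n$, with polynomials $P_\xi$ and distinct $\xi$ of modulus at least $\varrho>0$, is $o(\varrho^n)$. Then all the $P_\xi$ vanish.

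\subsection{A normal form}
Let $f_t$ be a holomorphic family through $f$. The objects $p,\lambda,\sigma,\psi$ depend holomorphically on $t$, and we usually omit the index. A pair of integers $i,j\ge1$ is \emph{resonant} if $\lambda^i\sigma^j=1$ at $t=0$. The resonant pairs, if there are any, are the multiples of one pair. Let
\[
V_{ij}=x^iy^j\big((j+1)x,\,-(i+1)y\big)
\]
be the Hamiltonian field of $x^{i+1}y^{j+1}$. Let $\mathcal I_N$ be the space of germs $(xy)^N(xe_1,ye_2)$ with $e_1,e_2$ holomorphic, and put $\Lambda=\diag(\lambda,\sigma)$. The next lemma is an area-preserving version of the classical Poincar\'e--Dulac reduction; compare \cite{DF17} for $N=1$.

\begin{lem}\label{l:nf}
For each $N\ge1$ there is a chart at $p$, holomorphic in $t$, in which the area form is a constant multiple of $dx\wedge dy$, $\psi(z)=(z,0)$, and
\[
\Lambda^{-1}\circ f_t-\exp\Big(\sum\kappa_{ij}(t)V_{ij}\Big)\in\mathcal I_N .
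\]
The sum is over resonant pairs with $\min(i,j)<N$. We call this a chart of order $N$. It can be turned into one of order $N+1$ by a change of coordinates in $\id+\mathcal I_N$, without altering the $\kappa_{ij}$ already present.
\end{lem}

\begin{proof}
Start with a chart whose axes are the local unstable and stable manifolds, parametrized so that $f_t$ is linear on them. Let $h$ be the density of the area form, normalized by $h(0,0)=1$. In the coordinates $(xh(0,y),yh(x,0))$, the new density $h$ equals $1$ on both axes. Replacing $x$ by $\int_0^xh\,dx$ makes it constant. The Jacobian of $f_t$ is then constant in the chart, and evaluating it on the axes gives the case $N=1$.

The germs in $\id+\mathcal I_1$ form a group, in which $\id+\mathcal I_N$ is central modulo $\id+\mathcal I_{N+1}$. In a chart of order $N$, write $\Lambda^{-1}f_t=\exp(\sum\kappa_{ij}V_{ij})\circ(\id+E)$ with $E\in\mathcal I_N$. Area preservation gives $\operatorname{div}E=-\det DE=O((xy)^{2N})$. Modulo $\mathcal I_{N+1}$, the field $E$ is therefore a convergent sum $\sum c_{ij}V_{ij}$ over $\min(i,j)=N$. Conjugation by $\exp(\sum c'_{ij}V_{ij})$ adds $(1-\lambda^i\sigma^j)c'_{ij}$ to $c_{ij}$. For $\min(i,j)=N$ and small $t$, these factors are bounded away from $0$, except for at most one resonant pair. We remove all the other terms.
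\end{proof}

We take the chart to be a bidisk and shrink it when necessary. Set
\[
s=\lambda^{-n},\qquad r=\sigma^n,\qquad\theta=\max(|\lambda|^{-1},|\sigma|),\qquad\Pi_n=\diag(1,r^{-1})\circ f_t^n\circ\diag(s,1).
\]
The map $\Pi_n$ is the composition of the conjugates of $\Lambda^{-1}f_t$ by $\diag(\lambda^{l-n},\sigma^l)$, for $0\le l<n$. On compact subsets of the chart, these factors are
\begin{equation}\label{e:factors}
\exp\Big(\sum\kappa_{ij}\lambda^{i(l-n)}\sigma^{jl}V_{ij}\Big)+O(\theta^{nN}).
\end{equation}
In particular $\Pi_n=\id+O(n\theta^n)$, uniformly for small $t$.

\subsection{Excursions and their concatenation}
An \emph{excursion} is a triple $q=(z,w,m)$ such that $z\in Z$, the points $(z,0)$ and $(0,w)$ lie in the chart, and $f^m(z,0)=(0,w)$ with $m\geq1$. Every orbit of transverse homoclinic points contains excursions, and each excursion persists for small $t$. Let $T_q=(T_q^1,T_q^2)$ be the germ of $f^m$ at $(z,0)$, and put $A(q)=\partial_xT_q^1(z,0)\ne0$.

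The curve $U_q(\omega)=T_q(z+\omega,0)$ is a graph $y=\alpha(x)$, on which $d\omega$ is a constant multiple of $\rho(x)\,dx$. The curve $S_q(\omega)=T_q^{-1}(0,w+\omega)$ is a graph $x=\beta(y)$, on which $d\omega$ is a constant multiple of $\tau(y)\,dy$. Here
\begin{align*}
\alpha&=w+\alpha_1x+\alpha_2x^2+\cdots,&\rho&=1+\rho_1x+\rho_2x^2+\cdots,\\
\beta&=z+\beta_1y+\beta_2y^2+\cdots,&\tau&=1+\tau_1y+\tau_2y^2+\cdots.
\end{align*}
We regard these coefficients as functions of $q$. For instance, $\beta_1\in\C[z]$ means that $\beta_1(q)=P(z(q))$ for one polynomial $P$ and all $q$. Passing to $f^{-1}$ and swapping the axes exchanges $(z,\beta,\tau)$ with $(w,\alpha,\rho)$.

Let $q,\tilde q$ be two excursions. \emph{Unless stated otherwise, in formulas involving both, $w,\alpha,\rho$ belong to $q$ and $z,\beta,\tau$ belong to $\tilde q$.} Write $S_{\tilde q}=(S^1,S^2)$, with the parameter rescaled so that $(S^2)'(0)=1$. For $\omega$ near $w$, put
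\begin{equation}\label{e:gamma}
\gamma(\omega)=\diag(s,1)\,\Pi^{-1}\big(S^1(r\omega),\,r^{-1}S^2(r\omega)\big).
\end{equation}
Here we let $s,r$ be independent variables near $0$, and $\Pi$ a bounded holomorphic map near $(z,w)$ close to the identity. The curve $\gamma$ depends holomorphically on $(t,s,r,\Pi)$. It equals $(0,\omega)$ when $(s,r,\Pi)=(0,0,\id)$, so it crosses $U_q$ once near $(0,w)$, transversally.

For $(s,r,\Pi)=(\lambda^{-n},\sigma^n,\Pi_n)$, the curve $\gamma$ is $f^{-n}S_{\tilde q}$. For large $n$ we thus obtain an excursion $q*_n\tilde q$ with germ $T_{\tilde q}\circ f^n\circ T_q$. Its stable curve is $T_q^{-1}\gamma$, up to an affine change of parameter. Its coefficients $z,\beta_j,\tau_j$ are therefore values of holomorphic functions of $(t,s,r,\Pi)$. Substituting $s\omega$ for the parameter of $U_q$, we see that the same is true of
\[
\mathcal A_n=\frac{\lambda^nA(q)A(\tilde q)}{A(q*_n\tilde q)}=\mathcal A(t,\lambda^{-n},\sigma^n,\Pi_n).
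\]

When $\Pi=\id$, the crossing point is $(x,\alpha(x))$, where
\begin{equation}\label{e:xy}
x=s\beta(y),\qquad y=r\alpha(x).
\end{equation}
The velocity of $U_q$ is $A(q)\rho(x)^{-1}(1,\alpha'(x))$. Since the Jacobian of $T_{\tilde q}$ is constant, we have $dT^1_{\tilde q}=A(\tilde q)\tau(y)^{-1}(dx-\beta'(y)dy)$ along $S_{\tilde q}$. The chain rule gives
\begin{equation}\label{e:A}
\begin{split}
\mathcal A(t,s,r,\id)&=\frac{\rho(x)\tau(y)}{1-sr\,\alpha'(x)\beta'(y)}\\
&=1+\rho_1z\,s+w\tau_1\,r+\rho_2z^2s^2+(\alpha_1+\rho_1w)(\beta_1+\tau_1z)\,sr+w^2\tau_2\,r^2+\cdots.
\end{split}
\end{equation}

\subsection{Nonlinearity}
In this subsection $t=0$, and the chart has order at least $2$.

\begin{lem}\label{l:slope}
We have $\beta_1\notin\C[z]$ and $\alpha_1\notin\C[w]$.
\end{lem}

\begin{proof}
Suppose that $\beta_1=P(z)$, and let $Y(x)=(P(x),1)$ along the $x$-axis. The identity $Df\,Y(x)=\sigma Y(\lambda x)$ holds at the small points of $Z$. These accumulate at $0$, so it holds near $0$. It extends $Y$ to an entire field along $\psi$, tangent to $W^s(p)$ at each point of $Z$. Thus $Df^nY(z)\to0$ for $z\in Z$, contrary to Proposition \ref{p:field}(a). The second assertion is the first one for $f^{-1}$.
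\end{proof}

Call $\tau_1$ \emph{trivial} if $\tau_1\equiv0$, or if $\tau_1\in\C z^i$ with $\lambda^i\sigma=1$. Call $\rho_1$ \emph{trivial} if $\rho_1\equiv0$, or if $\rho_1\in\C w^j$ with $\lambda\sigma^j=1$.

\begin{prop}\label{p:nonlin}
Neither $\tau_1$ nor $\rho_1$ is trivial.
\end{prop}

\begin{proof}
By symmetry, suppose that $\tau_1$ is trivial. If $\lambda^i\sigma=1$, the change of coordinates $\exp(\varepsilon V_{i1})$ commutes with $\Lambda$, so it preserves charts of order $2$. It adds $2(i+1)\varepsilon z^i$ to $\tau_1$. We may therefore assume that $\tau_1\equiv0$. Changes in $\id+\mathcal I_2$ do not affect $\tau_1$, so we may also take the order $N$ as large as we wish.

Let $\eta$ be the second component of $T_q^{-1}$. The equality $\tau_1(q)=0$ says that $\eta_{yy}(0,w)=0$. Let $\mathcal C(s,r,\Pi)$ be the second derivative of $\eta\circ\gamma$ at its zero. The equality $\tau_1(q*_n\tilde q)=0$ says that $\mathcal C(\lambda^{-n},\sigma^n,\Pi_n)=0$.

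\smallskip\noindent\emph{Step 1: all the $\kappa_{ij}$ vanish.}
Otherwise, let $\kappa_{ij}$ be the first non-zero coefficient which appears as the order increases. Take $N$ with $\theta^N<|\lambda|^{-i}$. By \eqref{e:factors},
\[
\Pi_n=\id+n\kappa_{ij}\lambda^{-in}V_{ij}+o(|\lambda|^{-in}).
\]
By \eqref{e:gamma}, the derivative of $\mathcal C$ at $(0,0,\id)$ in the direction $V_{ij}$ is $j(i+1)(j+1)z^iw^{j-1}\eta_y(0,w)$, which is not zero. Hence
\[
0=\mathcal C(\lambda^{-n},\sigma^n,\id)+c_0\,n\lambda^{-in}+o(|\lambda|^{-in}),\qquad c_0\ne0 .
\]
The first term is a power series in $\lambda^{-n}$ and $\sigma^n$ with constant coefficients. Comparing coefficients gives a contradiction.

\smallskip\noindent\emph{Step 2: $\rho_1$ is trivial.}
Fix $N\ge3$ with $\theta^N<|\sigma/\lambda|^2$. Then $\Pi_n=\id+O(|sr|^2)$, where again $s=\lambda^{-n}$ and $r=\sigma^n$. Put
\[
e(y)=-\frac{\tau'(y)}{\tau(y)}=\sum_{j\ge2}e_jy^{j-1}.
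\]
For $\Pi=\id$, after a linear change of parameter, the curve $\gamma$ satisfies at the crossing point
\begin{equation}\label{e:jet}
\gamma'=(sr\beta'(y),\,1),\qquad\gamma''=\big(sr^2(\beta''+\beta'e)(y),\ re(y)\big).
\end{equation}
Let $P(x)=\sum P_ix^i$ and $Q(x)=\sum Q_ix^i$ be the values of $\eta_{yy}/\eta_y$ and $\eta_{xy}/\eta_y$ at $(x,\alpha(x))$. Then $P_0=0$. The Jacobian of $T_q$ is constant, hence so is $\rho(x)\eta_y(x,\alpha(x))$. This gives $\rho_1=-Q_0$. Since $\eta_x=-\alpha'\eta_y$ on $U_q$, the vanishing of $\mathcal C$ becomes
\begin{equation}\label{e:I}
P(x)+2sr\beta'(y)Q(x)+re(y)-sr^2\alpha'(x)(\beta''+\beta'e)(y)=O(|sr|^2),
\end{equation}
with $x,y$ given by \eqref{e:xy}.

For fixed $q$, the left side depends on $\tilde q$ and $n$ only through the quantities $sz$, $sr^j\beta_j$ and $r^je_j$. Give $z$, $\beta_j$ and $e_j$ the multiplicative \emph{weights} $\lambda^{-1}$, $\lambda^{-1}\sigma^j$ and $\sigma^j$. Comparing coefficients, the terms of any one weight of modulus greater than $|\sigma/\lambda|^2$ add up to zero. The weights $\lambda^{-1}$ and $\sigma/\lambda$ give, as functions of $\tilde q$,
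\[
P_1z+[w^{j-1}e_j]=0,\qquad(P_1w+2Q_0)\beta_1+[w^je_{j+1}]\in\C[z].
\]
The bracketed terms are present only if $\lambda\sigma^j=1$ for some $j\geq1$, and $e_1=0$.

Evaluate the first relation at one $\tilde q$. To the second, apply a linear functional which vanishes on $\C[z]$ but not on $\beta_1$; it exists by Lemma \ref{l:slope}. If there is no such $j$, we get $P_1\equiv Q_0\equiv0$. Otherwise $P_1\in\C w^{j-1}$ and $Q_0\in\C w^j$, as functions of $q$. In both cases $\rho_1$ is trivial.

Our assumption therefore holds for $f^{-1}$ too. Replacing $f$ by $f^{-1}$ if needed and repeating the argument so far, we may assume that $|b|\le1$.

\smallskip\noindent\emph{Step 3: construction of a connection.}
Now $|\sigma|\le|\lambda|^{-1}$. The weight $\sigma^2$ in \eqref{e:I} gives $we_2\in\C[z,\beta_1]$. The weight $\sigma^2/\lambda$ then gives
\[
(P_1w^2+4Q_0w-2\alpha_1)\beta_2+[w^2e_3]\in\C[z,\beta_1],
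\]
where the bracketed term is present only if $b=1$. In both relations the polynomial is homogeneous of the stated weight. We know that $P_1,Q_0\in\C[w]$ and $\alpha_1\notin\C[w]$. So the coefficient of $\beta_2$ and $w^2$ are linearly independent functions of $q$. Combining two choices of $q$, we find that $\beta_2$ is a polynomial in $z,\beta_1$ of weight $\sigma^2/\lambda$. The weight of $\beta_1^2$ has smaller modulus, so
\[
2\beta_2=k_0z^i+k_1z^j\beta_1,
\]
where $\lambda^{i-1}\sigma^2=1$ if $k_0\ne0$, and $\lambda^j\sigma=1$ if $k_1\ne0$. Along the $x$-axis, define
\[
\Gamma(x)(\xi,\xi)=\big(k_0x^i\xi_2^2+k_1x^j\xi_1\xi_2,\ 0\big).
\]
This connection is invariant under $\Lambda$, and $f$ has the same $2$-jet as $\Lambda$ along both axes. So $\Gamma$ extends to an invariant connection along $\psi$, and $\psi''=\Gamma(\psi',\psi')$. By construction, each $S_q$ is geodesic at $\omega=0$.

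\smallskip\noindent\emph{Step 4: the connection is bounded on homoclinic orbits.}
Let $\Gamma^l_{ij}(x)$ be the coefficients of $\Gamma$, read in the chart, at the point $(x,\alpha(x))$ of $U_q$. By invariance, $f^{-n}S_{\tilde q}$ is geodesic where it crosses $U_q$. By \eqref{e:jet}, the first component of this condition reads
\[
\Gamma^1_{22}(x)+2sr\beta'(y)\Gamma^1_{12}(x)=O(|sr^2|).
\]
The weights $1$ and $\lambda^{-1}$ show that $\Gamma^1_{22}(x)=O(x^2)$. The weight $\sigma/\lambda$ then gives $\Gamma^1_{12}(0)\beta_1\in\C[z]$, so $\Gamma^1_{12}(0)=0$. Also $\Gamma^2_{22}(0)=0$, because the $y$-axis $T_qS_q$ is geodesic at $(0,w)$.

Along the forward orbit of $(0,w)$, each iterate multiplies the remaining coefficients $\Gamma^1_{11},\Gamma^2_{12},\Gamma^2_{11}$ by $\lambda^{-1},\lambda^{-1},\sigma\lambda^{-2}$, respectively. So $\Gamma$ is bounded along each transverse homoclinic orbit. This contradicts Proposition \ref{p:conn}.
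\end{proof}

When $b=1$, the two linear terms in \eqref{e:A} have the same exponential rate. We will then need the quadratic terms as well.

\begin{lem}\label{l:indep}
If $b=1$, the functions $z^2,\beta_1,z\tau_1,\tau_2$ are linearly independent. So are $w^2,\alpha_1,w\rho_1,\rho_2$.
\end{lem}

\begin{proof}
Suppose that $R=k_1z^2+k_2\beta_1+k_3z\tau_1+k_4\tau_2$ vanishes on all excursions. Here $r=s$ and $\Pi_n=\id+n\kappa_{11}sV_{11}+O(n^2|s|^2)$. For $\Pi=\id$, formula \eqref{e:gamma} gives
\[
\gamma(\omega)=\big(sz(\tilde q),\ \omega-\tfrac12s\tau_1(\tilde q)\omega^2\big)+O(|s|^2).
\]
Consequently
\[
0=R(q*_n\tilde q)=s\big(z(\tilde q)D_1(q)+\tau_1(\tilde q)D_2(q)\big)+nsD_3(q,\tilde q)+O(n^2|s|^2)
\]
for some coefficients $D_i$. Here $D_2(q)$ is the derivative of $R$ at $\varepsilon=0$ when the parameter $y$ on the stable axis is replaced by $y+\varepsilon y^2/2$. By Proposition \ref{p:nonlin}, $z$ and $\tau_1$ are linearly independent. Hence $D_2\equiv0$.

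From now on all coefficients belong to $q$. The change of parameter leaves $\beta$ unchanged. To first order, it adds to $\tau(y)$ the term
\[
\varepsilon c_q\,\tau(y)\int_0^y\tau=\varepsilon c_q\big(y+\tfrac32\tau_1y^2+\cdots\big),
\]
where $c_q\ne0$ is the value of $d\omega/dy$ on $S_q$ at $y=0$. Thus $D_2=c_q(k_3z+\frac32k_4\tau_1)$, and so $k_3=k_4=0$. Lemma \ref{l:slope} gives $k_1=k_2=0$. The second assertion follows by symmetry.
\end{proof}

\section{Infinitesimal multiplier rigidity}\label{s:rigid}

We can now read the motion of the homoclinic points from the multipliers.

\begin{lem}\label{l:stationary}
Suppose that \eqref{e:hyp} holds and that $p$ is a saddle fixed point. For all excursions $q,\tilde q$ and all large $n$, we have $\dot{\mathcal A}_n=0$.
\end{lem}

\begin{proof}
For $q=(z,w,m)$, consider the equation $(sx,y)=T_q(\diag(1,r)\Pi(x,y))$. At $(s,r,\Pi)=(0,0,\id)$ it has the solution $(z,w)$, which is non-degenerate because $A(q)\ne0$. For large $n$ we obtain a fixed point of $f_t^{n+m}$, holomorphic in $t$ on a disk independent of $n$. The differential of $f_t^{n+m}$ there is conjugate to
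\[
\diag(\lambda^n,1)\,DT_q\,\diag(1,\sigma^n)\,D\Pi_n .
\]
Its trace is $\lambda^n(A(q)+o(1))$ and its determinant is $(\lambda\sigma)^{n+m}$. So the point is a saddle, and its unstable eigenvalue $\mu_n$ satisfies $\mu_n/\lambda^n\to A(q)$ uniformly in $t$. By \eqref{e:hyp}, $\dot\mu_n/\mu_n=(n+m)c$ and $\dot\lambda/\lambda=c$. Hence $\dot A(q)/A(q)=mc$. The lemma follows by applying this to $q$, $\tilde q$ and $q*_n\tilde q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
The hypothesis passes to iterates, with another constant $c$. It also passes to $f^{-1}$, whose unstable multipliers are $\mu^u/b^n$. By Remark \ref{r:sym}, we may assume that $f$ has a saddle fixed point $p$ and that $|b|\le1$. Thus $\theta=|\lambda|^{-1}$ at $t=0$. Take a chart of order $3$. We claim that there is $c_1\in\C$ such that
\begin{equation}\label{e:claim}
\dot z(q)=c_1z(q)\qquad\text{for every excursion }q .
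\end{equation}
We use \eqref{e:factors} on the disk $|t|\le1/n$, where $|\lambda^n|$ and $|\sigma^n|$ are comparable to their values at $t=0$. By Cauchy's estimate, differentiating an error term costs a factor $n$.

\smallskip\noindent\emph{Case 1: $b\ne1$.}
Every resonant pair has $i\ge2$, so $\Pi_n=\id+O(n\theta^{2n})$. Lemma \ref{l:stationary} and \eqref{e:A} give
\[
\frac d{dt}\Big|_{t=0}\big(\rho_1z\,\lambda^{-n}+w\tau_1\,\sigma^n\big)=O(n^2\theta^{2n}).
\]
Since $\sigma\ne\lambda^{-1}$, comparing coefficients shows that $\rho_1(q)z(\tilde q)$ has zero derivative. By Proposition \ref{p:nonlin} we can fix $q$ with $\rho_1(q)\ne0$, and \eqref{e:claim} follows.

\smallskip\noindent\emph{Case 2: $b=1$.}
The fields $V_{11}$ and $V_{22}$ commute, so
\[
\Pi_n=\exp(\varepsilon_1V_{11}+\varepsilon_2V_{22})+O(n\theta^{3n}),\qquad\varepsilon_i=\kappa_{ii}\sum_{l=0}^{n-1}(\lambda^{l-n}\sigma^l)^i .
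\]
At $t=0$, both $\varepsilon_i$ and $\dot\varepsilon_i$ equal $\lambda^{-in}$ times a polynomial in $n$ without constant term. The derivatives $\dot s$ and $\dot r$ are multiples of $n\lambda^{-n}$. Expand $\mathcal A_n$ to second order in $(s,r,\varepsilon_1,\varepsilon_2)$ and differentiate. We get
\[
0=\dot{\mathcal A}_n=L_1(n)\lambda^{-n}+L_2(n)\lambda^{-2n}+o(\theta^{2n}).
\]
Here $L_1,L_2$ are polynomials, and their constant terms come only from differentiating the coefficients in \eqref{e:A}. Hence the two quantities
\[
\rho_1z+w\tau_1,\qquad\rho_2z^2+(\alpha_1+\rho_1w)(\beta_1+\tau_1z)+w^2\tau_2
\]
have zero derivative at $t=0$, for all $q,\tilde q$.

In general, suppose that $\sum F_i(q)G_i(\tilde q)$ has zero derivative and that the $F_i$ are linearly independent at $t=0$. Applying functionals dual to the $F_i$, we see that each $\dot G_i$ lies in the span of the $G_j$. By Proposition \ref{p:nonlin}, this applies to the first quantity and gives $\dot z=c_1z+c_2\tau_1$. By Lemma \ref{l:indep}, it applies to the second and gives
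\[
2c_1z^2+2c_2z\tau_1=2z\dot z\in\operatorname{span}\big(z^2,\ \beta_1+z\tau_1,\ \tau_2\big).
\]
By Lemma \ref{l:indep} again, $c_2=0$. This proves \eqref{e:claim}.

\smallskip
If $(z,w,m)$ is an excursion, so is $(z/\lambda,w,m+1)$. Thus \eqref{e:claim} forces $\dot\lambda=0$. Replace $\psi_t(z)$ by $\psi_t(e^{c_1t}z)$. The continuation of every point of $Z$ now has zero derivative.

Put $Y_n(z)=\dot\psi(\lambda^nz)$. Differentiating $f_t\circ\psi_t(z)=\psi_t(\lambda_tz)$ shows that $Y_n$ solves \eqref{e:Y}. For $z\in Z$, the vector $Y_n(z)$ is the velocity of the $n$-th iterate of the continued homoclinic point. This homoclinic orbit stays in a bounded set for $t$ in a small disk, so $(Y_n(z))_n$ is bounded by Cauchy's estimate. Proposition \ref{p:field}(a) gives $v=0$.

Taking $c=0$, we conclude that the differentials of the unstable multipliers span the cotangent space at $f$. This gives the last assertion.
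\end{proof}

\section{Proof of Theorem \ref{t:metric} and of the corollaries}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:metric}]
Let $\nu$ be the equilibrium state of any H\"older potential, and suppose that $\Cov_\nu(\partial_v\zeta,\partial_v\zeta)=0$. Then $\partial_v\zeta$ is cohomologous to a constant $c$. Every saddle point is coded by a periodic sequence. Summing over that sequence gives \eqref{e:hyp}, so $v=0$ by Theorem \ref{t:rigid}.

In particular, the first term of \eqref{e:cmc} is positive definite, and so is the sum. Both are real-analytic by Section \ref{ss:form}. The assertions on $d_{\rm cmc}$ hold for every continuous Hermitian metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:kahler}]
On the symbolic model, the measure of maximal entropy $\mathfrak m$ does not depend on $f$. The function $\log\|Df|_{E^u}\|$ is cohomologous to $\operatorname{Re}\zeta_f$, so its variance is
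\[
\tfrac12\Cov_{\mathfrak m}(\zeta_f,\zeta_f)+\tfrac12\operatorname{Re}\Cov_{\mathfrak m}(\zeta_f,\overline{\zeta_f}).
\]
The second term is pluriharmonic. The Levi form is therefore $\frac12\Cov_{\mathfrak m}(\partial_v\zeta,\partial_v\zeta)$, which is positive definite by the previous proof. Locally, this metric is induced by the holomorphic immersion $f\mapsto\zeta_f$ into the Hilbert space defined by $\frac12\Cov_{\mathfrak m}$. The Gauss equation gives the sign of the curvature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:finite}]
The map $f^n$ has $d^n$ fixed points with multiplicity \cite{FM89}, and the number $N_n(f)$ of saddles among them satisfies $N_n(f)\sim d^n$ \cite{BLS93b}. So either spectrum determines $d$, and it suffices to prove finiteness in each $\HH$. The symmetric functions of the traces at these fixed points are regular on $\HH$. Indeed, the relations \eqref{e:rec} with $j\in\mathbb Z/nk\mathbb Z$ define a free algebra of rank $d^n$ over its coordinate ring. We also use that a bounded holomorphic function on the regular part of an irreducible algebraic variety is constant.

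Let $E\subset\HH$ be the set of maps with the unstable multiplier spectrum of $f$, and let $V$ be an irreducible component of its Zariski closure. Let $\mu_1,\dots,\mu_{N_n(f)}$ be the $n$-th multiset of the spectrum, so that $1<|\mu_i|\le C^n$. The polynomial $\prod_i(T-\mu_i)$ divides $\prod_{x\in\operatorname{Fix}(h^n)}\det(T-Dh^n(x))$ for $h\in E$, hence for all $h\in V$. If $|\Jac h|>C$, no $\mu_i$ is an eigenvalue at a saddle of $h$. Then $N_n(f)+2N_n(h)\le2d^n$, which is false for large $n$. So the Jacobian is bounded on $V$, and therefore equals a constant $b$.

In the same way, the numbers $\mu_i+b^n/\mu_i$ occur, with multiplicity, among the traces of every $h\in V$. Choose a smooth point $h_0$ of $V$ lying in $E$. At $h_0$ these numbers are the traces at the saddles. They differ from the traces at the other fixed points, since trace and determinant decide the type. The continuations in $V$ of the saddles of $h_0$ thus have constant multipliers. By Theorem \ref{t:rigid}, $V$ is a point. Hence $E$ is finite.

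The maps with the trace spectrum of $f$ form an algebraic set. On it, every saddle of period $n$ satisfies $|\Jac h|^n<|\mu^u|\le|\operatorname{tr}Dh^n|+1\le C^n$. So the Jacobian is constant on each irreducible component, and the multipliers of continued saddles are locally constant. Theorem \ref{t:rigid} shows again that each component is a point.

Finally, suppose that every $N_n$ is constant on an irreducible variety $V$. The elementary symmetric functions of the inverses of the unstable multipliers of each period are bounded and holomorphic on its regular part. So they are constant, and $V$ is a point by Theorem \ref{t:rigid}.
\end{proof}

\end{document}
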